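\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,lmodern,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\adm}{\mathcal{A}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{Stratified Reduction of Generalized Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
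\maketitle

\begin{abstract}
Let a Lie group $G$ act properly on a manifold $M$, preserving a generalized complex structure $J$. Sti\'enon and Xu gave a sufficient condition for $J$ to descend to $M_0/G$ when $M_0$ is a smooth submanifold on which $G$ acts freely. We remove both smoothness and freeness. For any locally closed invariant subset $M_0$, we partition $M_0/G$ canonically into manifolds and give a necessary and sufficient condition for $J$ to descend to them. The condition always holds for the zero set of a momentum map. We prove that such a quotient is always Whitney stratified. If $M$ is compact or the moment $1$-form vanishes, the strata can be taken to be the generalized complex pieces; in general they cannot. This settles a question of Goldberg. The main tool is an equivariant version of Bailey's local classification theorem, which we prove without Nash--Moser iteration. Generalized K\"ahler quotients are treated as an application.
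\end{abstract}

\tableofcontents

\section{Introduction}

Generalized complex geometry \cite{Hitchin,Gualtieri} places symplectic and complex manifolds in one framework, and in both of these theories many of the interesting spaces are singular quotients.

In the symplectic case such quotients are well understood. If a compact group $G$ acts on a symplectic manifold with equivariant momentum map $\mu$, the theorem of Sjamaar and Lerman \cite{SL} says that $\mu^{-1}(0)/G$ is a stratified space with symplectic strata. No regularity of $\mu$ and no freeness of the action are needed.

For generalized complex structures, most of the theory concerns smooth quotients. Sti\'enon and Xu \cite{SX} consider an invariant structure $J$ on $M$ and an invariant submanifold $M_0$ on which $G$ acts freely and properly. Let $B$ be the sum of $TM_0$ and the annihilator of the orbits. Their main result \cite[Theorem 4.6]{SX} is that $J$ descends to $M_G=M_0/G$ if every element of $TM_G\oplus T^*M_G$ has a lift that extends to a smooth local section of $B\cap JB$. Other schemes are due to Bursztyn--Cavalcanti--Gualtieri \cite{BCG}, Hu \cite{Hu}, Lin--Tolman \cite{LT}, Vaisman \cite{Vaisman}, Zambon \cite{Zambon} and Bursztyn--Cattaneo--Mehta--Zambon \cite{BCMZ}. Necessary and sufficient conditions are known for submanifolds \cite{BS} and, by recent work of Aguero--Arsie--Frejlich--Mencattini \cite{AAFM}, for Dirac structures on smooth quotients of submanifolds.

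Less is known when the action is not free. Jotz, Ratiu and \'Sniatycki \cite{JRS,JR} studied real Dirac structures under proper actions. The work closest to ours is that of Goldberg \cite{Goldberg}, who constructed generalized complex structures on the orbit type sets of $\mu^{-1}(0)/G$ for compact $G$. He left open whether this quotient is a stratified space. We are thus led to the following problem.

\begin{quote}
Let $G$ act properly on $(M,J)$, and let $M_0$ be an invariant subset, possibly singular. When, and in what sense, does $J$ descend to $M_G=M_0/G$? If $M_0$ is the zero set of a momentum map, is $M_G$ stratified by generalized complex manifolds?
\end{quote}

Theorem~\ref{thm:main} answers the first question for every locally closed $M_0$, twisted structures included. The quotient has a canonical partition into manifolds, which we call pieces, and $J$ descends to a piece exactly when a lifting condition holds. This condition is strictly weaker than that of \cite{SX}, even in their setting. When $M_0=\mu^{-1}(0)$ it holds on every piece, with no further hypothesis.

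Theorems~\ref{thm:local} and~\ref{thm:strat} answer the second question. The space $\mu^{-1}(0)/G$ is always Whitney stratified. It is locally of the form
$$\{(v,z)\in V\times W \mid \mu_V(v)=\IM\nu(z)\}/H ,$$
where $H$ is compact, $\mu_V$ is the quadratic momentum map of a symplectic representation $V$, and $\nu$ is a holomorphic momentum map for a holomorphic Poisson structure on a complex representation $W$. If $M$ is compact, or if the moment $1$-form is zero, then $\nu=0$. In that case the generalized complex pieces themselves form a Whitney stratification, with the same singularities as symplectic quotients. When $\nu\neq0$ there may be no stratification by generalized complex manifolds at all (Example~\ref{ex:cross}).

Let us indicate the method and its sources. The pieces are orbits of a family of vector fields, an idea we take from \cite{Sniatycki,JR}. On a single piece the lifting criterion is elementary, and it is close to those of \cite{BS,AAFM}. The difficulty lies in verifying it and in controlling how the pieces fit together. For this we need a normal form at a fixed point of a compact group. Without symmetry, Bailey \cite{Bailey}, building on \cite{AB}, proved by a Nash--Moser argument that $J$ is locally the product of a symplectic and a holomorphic Poisson structure. The symplectic factor can be split off equivariantly \cite{BLM}, but we know of no equivariant version of Bailey's theorem. We obtain one in three steps. We first make $J$ real analytic, adapting Malgrange's proof of the Newlander--Nirenberg theorem \cite{Malgrange}. We then complexify the manifold and apply the Euler-like vector fields of \cite{BLM}. This gives the normal form up to a complex $B$-field, which a Moser argument puts in standard form.

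Section~2 fixes conventions, and Section~3 proves the normal form. The reduction theorem occupies Section~4. Section~5 describes the singularities of $\mu^{-1}(0)/G$, and Section~6 deals with generalized K\"ahler structures.

\paragraph{Notations}
We write $\TT M=TM\oplus T^*M$, with projection $\rho$ onto $TM$, and $\im=\sqrt{-1}$. A subscript $\CC$ means complexification. The superscripts $0$, $\perp$ and $H$ mean annihilator, orthogonal and $H$-fixed part. The vector field generated by $A\in\mfg$ is $\hat A$, and $G_x$ is the stabilizer of $x$.

\section{Dirac structures with symmetry}

We collect here some standard material; see \cite{Gualtieri,BCG}. Given a closed $3$-form $\Theta$ on $M$, the bundle $\TT M$ carries the pairing and bracket
\begin{align*}
\ip{X+\xi}{Y+\eta}&=\tfrac12\big(\xi(Y)+\eta(X)\big),\\
[X+\xi,Y+\eta]&=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_Y\iota_X\Theta .
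\end{align*}
They satisfy $[e_1,e_2]+[e_2,e_1]=2d\ip{e_1}{e_2}$. A \emph{Dirac structure} is an involutive maximal isotropic subbundle. A \emph{generalized complex structure} is an orthogonal endomorphism $J$ of $\TT M$ with $J^2=-I$ whose $\im$-eigenbundle $E=\{e-\im Je\}$ is involutive. Equivalently, it is a complex Dirac structure $E$ with $E\cap\overline E=0$.

For a $2$-form $b$, the map $e^b(X+\xi)=X+\xi+\iota_Xb$ takes the bracket of $\Theta$ to that of $\Theta-db$. Given a smooth map $\varphi$, the elements $X+\varphi^*\eta$ and $\varphi_*X+\eta$ are called \emph{$\varphi$-related}. Related sections have related brackets, provided the $3$-forms correspond under $\varphi^*$ (compare \cite[Lemma 2.2]{SX}). The \emph{backward image} $\varphi^!E$ consists of the elements related to elements of $E$. It is maximal isotropic at each point and functorial in $\varphi$. It depends smoothly on the data as long as $\varphi$ is transverse to $\rho(E)$.

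A time-dependent real section $e_t=X_t+\xi_t$ has a flow, which acts on sections by $\Phi_t^*=e^{c_t}\circ\varphi_t^*$. Here $\varphi_t$ is the flow of $X_t$ and $c_t=\int_0^t\varphi_s^*(\iota_{X_s}\Theta-d\xi_s)\,ds$. This flow preserves the pairing and the bracket, and
\begin{equation}\label{eq:flow}
\tfrac{d}{dt}\Phi_t^*u=\Phi_t^*[e_t,u].
\end{equation}

Whenever a group $G$ acts on $M$, we assume that it preserves $\Theta$.

\begin{defn}[\cite{BCG,LT}]
A \emph{moment $1$-form} is an equivariant linear map $A\mapsto\alpha^A$ from $\mfg$ to $\Omega^1(M)$ with $d\alpha^A=\iota_{\hat A}\Theta$ and $\alpha^A(\hat A)=0$. We put $\psi(A)=\hat A+\alpha^A$. A \emph{momentum map} for an invariant $J$ is an equivariant map $\mu:M\to\mfg^*$ whose components satisfy
$$J\psi(A)=d\mu^A,\qquad A\in\mfg.$$
\end{defn}

The subspaces $\psi(\mfg)_x$ are isotropic, and $[\psi(A),\cdot\,]=\mathcal L_{\hat A}$. An invariant real $2$-form $b$ transforms $(E,\Theta,\alpha^A,\mu)$ into $(e^bE,\Theta-db,\alpha^A+\iota_{\hat A}b,\mu)$. The setting of \cite{SX} is $\Theta=0$, $\alpha=0$.

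\begin{example}
Let $\Theta=0$. A symplectic form $\omega$ and a holomorphic Poisson structure $\sigma$ define the generalized complex structures
$$E_\omega=e^{-\im\omega}T_\CC M,\qquad E_\sigma=T^{0,1}M\oplus\{\sigma^\sharp\eta+\eta\mid\eta\text{ of type }(1,0)\}.$$
A linear action on a symplectic vector space $(V,\omega)$ has the momentum map $\mu_V^A(v)=\frac12\omega(Av,v)$, with $\alpha=0$.
\end{example}

\section{Generalized complex structures near a fixed point}

In this section a compact group $H$ acts on a manifold, fixing a point $x$ and preserving a generalized complex structure $E$. We work with germs at $x$. An \emph{equivalence} is a composition of equivariant diffeomorphisms and maps $e^b$ with $b$ real and invariant. By Bochner's linearization theorem and the Poincar\'e lemma, we may assume that the manifold is a representation $U$, that $x=0$, and that $\Theta=0$.

The first lemma combines Malgrange's method \cite{Malgrange} with a gauge condition of Kuranishi type, as in \cite{Gualtieri}, and a rescaling like the one in \cite{Bailey}.

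\begin{lem}\label{lem:analytic}
$E$ is equivalent to a real analytic structure on $U$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the fibre of $E$ at $0$. A maximal isotropic subspace near $\Lambda$ consists of vectors $\tilde a\in a+\overline\Lambda$, $a\in\Lambda$. It is encoded by the skew form $\epsilon(a,a')=2\ip{\tilde a}{a'}$. Thus $E$ is given by an equivariant function $\epsilon$ with values in $\wedge^2\Lambda^*$, and $\epsilon(0)=0$. On a vector space the bracket is
$$[e_1,e_2]=\partial_{\rho(e_1)}e_2-\partial_{\rho(e_2)}e_1+2\ip{de_1}{e_2}.$$
Involutivity therefore says that the cyclic sum of $\partial_{\rho(\tilde a_1)}\epsilon(a_2,a_3)$ vanishes. We write this as
\begin{equation}\label{eq:MC}
D\epsilon+q(\epsilon,\nabla\epsilon)=0,\qquad D=\sum_j(dx^j)^\flat\wedge\partial_j .
\end{equation}
Here $q$ is bilinear with constant coefficients, and $s^\flat=2\ip{s}{\cdot}|_\Lambda$. Since $\Lambda$ contains no nonzero real vector, $\flat:U\oplus U^*\to\Lambda^*$ is an isomorphism of real vector spaces.

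Fix an invariant Hermitian metric on $\Lambda^*$, and give $U$ the invariant Euclidean metric for which $|\xi|=|\xi^\flat|$ on $U^*$. Let $D^*$ be the formal adjoint of $D$. In orthonormal coordinates,
$$D^2=0,\qquad DD^*+D^*D=\Delta:=-\sum_j\partial_j^2.$$
For small $t$, the function $\epsilon_t(y)=\epsilon(ty)$ solves \eqref{eq:MC} on the closed unit ball.

Let $s=u+\lambda$ be an equivariant map from this ball to $U\oplus U^*$, small in $C^{2,1/2}$ and zero on the boundary. Then $\varphi=\mathrm{id}+u$ is a diffeomorphism onto its image. Transform the structure $\epsilon_t$ by $e^{d\lambda}$ and push it forward by $\varphi$. The result $\epsilon'$ satisfies $\epsilon'\circ\varphi=R(\epsilon_t,\nabla s)$, where $R$ is a fixed analytic function near $(0,0)$ and $R(0,0)=0$. Define a function $f$ by $f\circ\varphi=D^*s^\flat$, and put
$$\Psi(t,s)=(D^*\epsilon'+Df)\circ\varphi .$$
By the chain rule, $\Psi$ is a linear combination of the first derivatives of $R(\epsilon_t,\nabla s)$ and $D^*s^\flat$, multiplied by entries of $(I+\nabla u)^{-1}$. Hence $\Psi$ is a $C^1$ map into the equivariant $\Lambda^*$-valued functions of class $C^{0,1/2}$, and $\Psi(0,0)=0$.

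We compute its derivative in $s$ at $(0,0)$. To first order, the constant section $a=X+\xi\in\Lambda$ moves by $\partial_Xu-d(\xi(u))+\iota_Xd\lambda$. Twice the pairing of this with $a'=Y+\eta\in\Lambda$ is
$$\partial_X\big(\eta(u)+\lambda(Y)\big)-\partial_Y\big(\xi(u)+\lambda(X)\big)=(Ds^\flat)(a,a').$$
So the derivative is $s\mapsto D^*Ds^\flat+DD^*s^\flat=\Delta s^\flat$. This is an isomorphism by Schauder theory for the Dirichlet problem. The implicit function theorem gives solutions of $\Psi(t,s)=0$ with $s\to0$ as $t\to0$. Fix a small $t>0$. The equation is a quasilinear system for $s$ with smooth coefficients and principal part close to $\Delta$. Hence $s$ is smooth in the open ball.

Now $\epsilon'$ is smooth and solves \eqref{eq:MC}. Applying $D$ to $D^*\epsilon'+Df=0$ gives $DD^*\epsilon'=0$. Therefore
$$\Delta\epsilon'+D^*\big(q(\epsilon',\nabla\epsilon')\big)=0 .$$
This is a determined system, polynomial in $\epsilon'$ and its derivatives. It is elliptic because $\epsilon'$ is uniformly small. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}, so $\epsilon'$ is analytic.

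Finally, apply to $\epsilon$ itself the transformation given by $y\mapsto t\,s(y/t)$. The result is the analytic function $y\mapsto\epsilon'(y/t)$. The image of the origin is fixed by $H$, and we translate it back to $0$.
\end{proof}

The next proof is the splitting argument of \cite{BLM}, carried out holomorphically.

\begin{lem}\label{lem:split}
Let $E$ be real analytic. There are a real representation $V$, a complex representation $W$, and equivariant coordinates $(v,z)\in V\times W$ in which
$$E=e^{\Omega}(T_\CC V\oplus E_\sigma).$$
Here $\Omega$ is an invariant closed complex $2$-form, and $\sigma$ is an invariant holomorphic Poisson structure on $W$ with $\sigma(0)=0$.
\end{lem}

\begin{proof}
Extend $E$ to an invariant holomorphic Dirac structure $L$ near $0\in U_\CC$. Let $F=\rho(\Lambda)$, choose an invariant complex complement $W$, and use coordinates $(y,w)\in F\times W$. The map $\mathrm{pr}_F\circ\rho:L\to F$ is onto near $0$. By averaging, it has an equivariant holomorphic right inverse $r$. The invariant section $X+\xi=r(y)$ of $L$ vanishes for $y=0$. We have $X=y\,\partial_y+a(y,w)\,\partial_w$, with $a(0,w)=0$ and $da(0)=0$.

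For small $(y,w_0)$, solve $dw/d\tau=\tau^{-1}a(\tau y,w)$, $w(0)=w_0$, on $[0,1]$. The right-hand side is holomorphic, also at $\tau=0$. The map $(y,w_0)\mapsto(y,w(1))$ is equivariant, holomorphic and tangent to the identity at $0$. It sends $(\tau y,w_0)$ to $(\tau y,w(\tau))$, and hence $y\,\partial_y$ to $X$. We may therefore assume that $X=y\,\partial_y$.

Put $\kappa_\tau(y,w)=(\tau y,w)$ and $\beta=\int_0^1\kappa_\tau^*\xi\,d\tau/\tau$. Since $\kappa_0^*\xi=0$, this is an invariant holomorphic $1$-form with $\mathcal L_X\beta=\xi$. The Dirac structure $L'=e^{-d\beta}L$ contains $X+d(\beta(X))$, and the bracket with this section is $\mathcal L_X$. Hence $L'=\kappa_\tau^!L'$ for $0<\tau\le1$. As $\kappa_0$ is transverse to $\rho(L')$, we may let $\tau\to0$. This gives $L'=p^!L_W$, where $p(y,w)=w$ and $L_W$ is the backward image of $L'$ on $\{y=0\}$. The fibre of $L_W$ at $0$ is $W^*$, because $F\cap W=0$. So $L_W$ is the graph of an invariant holomorphic Poisson structure $\sigma$ vanishing at $0$.

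Restrict to the real points, and put $z=p|_U$ and $\Omega=d\beta|_U$. Then
$$e^{-\Omega}E=\{Y+z^*\eta\mid Y\in T_\CC U,\ \eta\in W^*,\ dz(Y)=\sigma^\sharp\eta\}.$$
From $\Lambda\cap\overline\Lambda=0$ we get $F+\overline F=U_\CC$, hence $U+F=U_\CC$. Thus $z:U\to W$ is a real submersion at $0$, with kernel $V=U\cap F$. An equivariant projection $v:U\to V$ completes $z$ to the required coordinates.
\end{proof}

We now use a Moser argument; see \cite{BG} for earlier arguments of this kind.

\begin{lem}\label{lem:moser}
The structure of Lemma~\ref{lem:split} is equivalent to $E_\omega\oplus E_\sigma$, for an invariant constant symplectic form $\omega$ on $V$.
\end{lem}

\begin{proof}
After removing $\RE\Omega$, we have $\Omega=-\im\omega_1$ with $\omega_1$ real. For any real $2$-form $\omega'$, the real elements of $e^{-\im\omega'}(T_\CC V\oplus E_\sigma)$ at $0$ correspond to pairs $Y\in V$, $\eta\in W^*$ with $\iota_Y\omega'=\IM\eta$. So there are no nonzero ones exactly when $\omega'(0)|_V$ is nondegenerate. In particular $\omega=\omega_1(0)|_V$ is symplectic.

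Regard $\omega$ as a form on $V\times W$, and write $\omega_1-\omega=d\lambda$ with $\lambda$ invariant and $\lambda(0)=0$. By the same observation, the Dirac structures
$$E_t=e^{-\im(\omega+t\,d\lambda)}(T_\CC V\oplus E_\sigma),\qquad 0\le t\le1,$$
define generalized complex structures $J_t$ near $0$. The real invariant section $e_t=J_t\lambda$ vanishes at $0$, so its flow exists near $0$ up to time $1$. Moreover $e_t+\im\lambda$ is a section of $E_t$.

Let $u$ be a section of $E_0$ and put $u_t=e^{-\im t\,d\lambda}u$. Then $\dot u_t=[\im\lambda,u_t]$, and \eqref{eq:flow} gives
$$\tfrac{d}{dt}\Phi_t^*u_t=\Phi_t^*[e_t+\im\lambda,u_t]\in\Gamma(\Phi_t^*E_t).$$
Hence $\Phi_t^*E_t$ is constant, and $\Phi_1^*E_1=E_0=E_\omega\oplus E_\sigma$.
\end{proof}

\begin{thm}\label{thm:normal}
Near a fixed point $x$ of a compact group $H$, an invariant generalized complex structure is equivalent to $E_\omega\oplus E_\sigma$ near $0\in V\times W$. Here $(V,\omega)$ is a symplectic representation, $W$ is a complex representation, and $\sigma$ is an invariant holomorphic Poisson structure with $\sigma(0)=0$.

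If $\mu$ is a momentum map with $\mu(x)=0$, then in this model
\begin{equation}\label{eq:model}
\mu=\mu_V-\IM\nu,\qquad \alpha=d\RE\nu,\qquad \sigma^\sharp d\nu^A=\hat A_W^{1,0},
\end{equation}
for an equivariant holomorphic germ $\nu:W\to\mfh_\CC^*$ with $\nu(0)=0$.
\end{thm}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:analytic}--\ref{lem:moser}. In the model $\Theta=0$, so $\alpha^A=da^A$ with $a^A(0)=0$. The momentum condition says that $\hat A+d(a^A-\im\mu^A)$ lies in $E_\omega\oplus E_\sigma$. Its $V$-component shows that $\nu^A=a^A-\im(\mu^A-\mu_V^A)$ is independent of $v$. Its $W$-component shows that $d\nu^A$ has type $(1,0)$ and that $\sigma^\sharp d\nu^A=\hat A_W^{1,0}$.
\end{proof}

\section{Reduction using admissible sections}

Let $G$ act properly on $M$, preserving $J$, and fix a moment $1$-form $\alpha$. Let $M_0$ be a locally closed invariant subset, and let $\pi:M_0\to M_G=M_0/G$ be the projection. Removing $\overline{M_0}\setminus M_0$ from $M$, we assume that $M_0$ is closed.

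We call a vector field \emph{tangent} to a closed set if each integral curve that meets the set stays in it. It is enough to check this for small times at each point of the set. By Bony's theorem \cite{Bony}, tangency is equivalent, in a chart, to being orthogonal to the radius of every ball touching the set from outside, at each point of contact. In particular, the tangent vector fields form a $C^\infty(M)$-module.

\begin{defn}
An invariant section $e$ of $\TT M$ is \emph{admissible} if $\rho(e)$ is tangent to $M_0$ and $\ip{e}{\psi(A)}=0$ on $M_0$ for all $A\in\mfg$. We write $\adm$ for the space of admissible sections and $\adm_x$ for the space of their values at $x$. The \emph{pieces} of $M_G$ are the orbits of the pseudogroup generated by the flows of the fields $\rho(e)$, $e\in\adm$.
\end{defn}

\begin{lem}\label{lem:pieces}
Each piece $S$ is a connected immersed submanifold of an orbit type manifold of $M/G$, and its closure is a union of pieces. The preimage $\St=\pi^{-1}(S)$ is an immersed submanifold of $M$, fibred over $S$, with $T_x\St=\rho(\adm_x)+T_x(G\cdot x)$.
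\end{lem}

\begin{proof}
Using invariant cutoff functions, we may restrict to sections $e$ whose support is compact modulo $G$. Their flows $\Phi_t$ are complete and equivariant. We claim that these flows preserve $\adm$.

Invariance of $e$ gives $[e,\psi(A)]=2d\ip{e}{\psi(A)}$. By \eqref{eq:flow},
$$\Phi_t^*\psi(A)=\psi(A)+df_t,\qquad f_t=2\int_0^t\varphi_s^*\ip{e}{\psi(A)}\,ds,$$
and $f_t$ vanishes on $M_0$. For $u\in\adm$, the field $\rho(\Phi_t^*u)=\varphi_t^*\rho(u)$ is tangent to $M_0$. Hence
$$\ip{\Phi_t^*u}{\psi(A)}=\varphi_t^*\ip{u}{\psi(A)}-\ip{\Phi_t^*u}{df_t}$$
vanishes on $M_0$, which proves the claim.

Invariant vector fields induce vector fields on each orbit type manifold of $M/G$. By the claim, those coming from $\adm$ span a distribution that is invariant under their flows. Sussmann's theorem \cite{Sussmann} then says that their orbits are integral manifolds of this distribution. Each orbit type manifold of $M$ is a fibre bundle over its quotient, which gives the assertion on $\St$. Finally, the flows are homeomorphisms of $M_G$ preserving $S$, so they preserve its closure.
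\end{proof}

Fix a piece $S$, and let $i:\St\to M$ be the inclusion. If $\hat A$ vanishes at $x\in\St$, then $\alpha^A_x$ annihilates $\rho(\adm_x)$ by admissibility, and $T_x(G\cdot x)$ by isotropy of $\psi(\mfg)$. So $\hat A\mapsto i^*\alpha^A$ is a well-defined equivariant map from the vertical bundle of $\St$ to $T^*\St$, and it is skew on vertical vectors. Choosing an invariant horizontal complement, we extend it to an invariant $2$-form $b$ on $\St$ with
$$\iota_{\hat A}b=i^*\alpha^A .$$
The form $i^*\Theta+db$ is invariant and horizontal, so it equals $\pi^*\Theta_S$ for a closed $3$-form $\Theta_S$. Another choice of $b$ changes everything below by a $B$-field transformation of $S$. When $\alpha=0$ we take $b=0$.

Consider the vector bundles over $\St$
$$B=\{e\mid\rho(e)\in T\St,\ \ip{e}{\psi(\mfg)}=0\},\qquad B^\perp=\psi(\mfg)+(T\St)^0 .$$
For $X\in T\St$, we have $X+\xi\in B$ exactly when $i^*\xi-\iota_Xb=\pi^*\xi'$ for some $\xi'\in T^*S$. The formula $\Pi(X+\xi)=\pi_*X+\xi'$ defines a $G$-invariant bundle map $\Pi:B\to\TT S$. It is onto on each fibre, has kernel $B^\perp$, and preserves the pairing. Thus $E_S=\Pi(E\cap B_\CC)$ is a well-defined family of maximal isotropic subspaces. We say that $J$ \emph{descends to $S$} if $E_S$ is the eigenbundle of a $\Theta_S$-twisted generalized complex structure $J_S$.

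\begin{lem}\label{lem:values}
For $x\in\St$ we have $\adm_x=B_x^{G_x}$. In particular $\Pi(\adm_x)=\TT_{\pi(x)}S$.
\end{lem}

\begin{proof}
Clearly $\adm_x\subset B_x^{G_x}$. Let $w\in B_x^{G_x}$. By Lemma~\ref{lem:pieces} and averaging, $\rho(w)=\rho(e_x)+\hat A_x$ with $e\in\adm$ and $A\in\mfg^{G_x}$. Use a slice to extend $A$ to an equivariant map $\tilde A:M\to\mfg$. Then $\psi(\tilde A)$ is admissible. The difference $w-e_x-\psi(A)_x$ is a $G_x$-fixed covector annihilating the orbit. It is therefore $df_x$ for an invariant function $f$, and $df$ is admissible. The last assertion follows by averaging over $G_x$.
\end{proof}

\begin{prop}\label{prop:criterion}
$J$ descends to $S$ if and only if the following holds.
\begin{itemize}
\item[\rm(L)] For each $n\in S$ and $w\in\TT_nS$, there are smooth sections $\zeta,\zeta'$ of $B$ near some $x\in\pi^{-1}(n)$ such that $\Pi(\zeta_x)=w$ and, at every point, $J\zeta-\zeta'\in B^\perp+JB^\perp$.
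\end{itemize}
\end{prop}

\begin{proof}
For $\zeta,\zeta'\in B_x$, the relation in (L) says that $J(\zeta+k)=\zeta'+k'$ for some $k,k'\in B_x^\perp$. This is equivalent to $\Pi\zeta-\im\Pi\zeta'\in E_S$. If $J$ descends, we extend $w$ to a section $s$ and take smooth lifts $\zeta,\zeta'$ of $s,J_Ss$.

Conversely, assume (L). Restricting $\zeta,\zeta'$ to a local section of $\pi$ through $x$, we get a smooth section with values in $E_S$ whose real part at $n$ is $w$. So $\RE:E_S\to\TT S$ is onto, and hence bijective by dimension. It follows that $E_S\cap\overline{E_S}=0$ and that every element of $E_S$ extends smoothly. Thus $E_S$ is a smooth subbundle.

The rank of $E\cap B_\CC$ is locally constant on a dense open subset of $\St$. Near a point of this subset, sections $s_1,s_2$ of $E_S$ lift to sections of $E\cap B_\CC$, which extend to local sections $e_1,e_2$ of $E$. Since $i$-related and $\pi$-related sections have related brackets, $[e_1,e_2]$ lies in $B_\CC$ there and projects to $[s_1,s_2]$. So $[s_1,s_2]$ lies in $E_S$ on a dense set, and by continuity everywhere.
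\end{proof}

Our next aim is to verify (L) when $M_0=\mu^{-1}(0)$. Fix $x\in M_0$ and put $H=G_x$. Choose an $H$-invariant splitting $\mfg=\mfh\oplus\mfm$ and a small slice $\Sigma$ at $x$, and set
$$P=\{y\in\Sigma\mid\mu^A(y)=0\text{ for all }A\in\mfm\},\qquad P_0=\Sigma\cap M_0 .$$

\begin{lem}\label{lem:slice}
$P$ is a submanifold, and the backward image of $E$ is a generalized complex structure $J_P$ on it. The restrictions of $\alpha^A$ and $\mu^A$, $A\in\mfh$, are a moment $1$-form and a momentum map for $J_P$, with zero set $P_0$.

Each invariant section $e$ over $G\cdot\Sigma$ determines an $H$-invariant section $e_P$ of $\TT P$, with $(Je)_P=J_Pe_P$, such that the following hold.
\begin{enumerate}
\item Let $e$ be orthogonal along $M_0$ to all $\psi(A)$ and $d\mu^A$, and let $y\in P_0$. The integral curve of $\rho(e)$ through $y$ stays in $M_0$ for small times if and only if that of $\rho(e_P)$ stays in $P_0$. The two curves then have the same image in $M_G$.
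\item The map $e\mapsto e_P$ takes admissible sections onto admissible sections.
\end{enumerate}
\end{lem}

\begin{proof}
For a covector $\xi$ we have $2\ip{Jd\mu^A}{\xi}=-\xi(\hat A)$. At $x$ this vanishes for $\xi=d\mu^{A'}$, and it pairs $\mfm$ perfectly with $(T_x\Sigma)^0$. So the skew form $\ip{J\cdot}{\cdot}$ pulls back to a nondegenerate form on $\mfm\oplus(T_x\Sigma)^0$. Consequently $P$ is a submanifold, and this form is nondegenerate on its conormal bundle $N$.

It follows that $N\oplus JN$ is nondegenerate for the pairing. Its orthogonal $C=N^\perp\cap JN^\perp$ is $J$-stable and isomorphic to $N^\perp/N=\TT P$. The backward image of $E$ is the eigenbundle of $J_P=J|_C$. It is involutive by Proposition~\ref{prop:criterion} for the trivial group. For $A\in\mfh$ the field $\hat A$ is tangent to $P$, so the relation $\psi(A)-\im d\mu^A\in E$ passes to $P$.

Define $e_P$ as the orthogonal projection of $e|_P$ to $C$. Along $P_0$, the span $K$ of the $\psi(A)$ and $d\mu^A$, $A\in\mfm$, is an isotropic subspace of $N\oplus JN$ of half the dimension. Under the hypothesis of (1), therefore, $e-e_P\in K$ along $P_0$. Hence along $P_0$ the field $\rho(e_P)$ is the $T\Sigma$-component of $\rho(e)$ in $TM|_\Sigma=T\Sigma\oplus\hat\mfm$. The integral curves of an invariant field have the form $g(t)\cdot\gamma(t)$, where $\gamma$ is an integral curve of its $T\Sigma$-component. This proves (1).

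An admissible $e$ satisfies the hypothesis of (1). Since $K\perp\psi(\mfh)$ along $P_0$, the section $e_P$ is then admissible. Conversely, view an admissible section on $P$ as a section of $C$. Extend it $H$-invariantly over $\Sigma$, and then $G$-invariantly. Along $P_0$ the extension is orthogonal to $\psi(A)$ and $d\mu^A$: for $A\in\mfm$ because these lie in $N\oplus JN$, and for $A\in\mfh$ by admissibility. By (1) the extension is admissible.
\end{proof}

\begin{lem}\label{lem:variety}
Let $Z$ be a complex analytic subset of an open set in $\CC^k$, and let $O\subset\RR^l$ be open. A smooth vector field whose values along $O\times Z_{\rm reg}$ are tangent to this manifold is tangent to $O\times Z$.
\end{lem}

\begin{proof}
Let $Z_d$ be the union of the irreducible components of complex dimension $d$. The set $Y=O\times(Z_d\cap Z_{\rm sing})$ is a countable union of manifolds of dimension at most $l+2d-2$. So the union of the integral curves meeting $Y$ has zero $(l+2d)$-dimensional Hausdorff measure. Any other integral curve starting in $O\times Z_d$ stays there, since the set of times at which it lies there is open and closed. The starting points of such curves are dense in $O\times Z_d$, and we conclude by continuity.
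\end{proof}

\begin{prop}\label{prop:JA}
If $M_0=\mu^{-1}(0)$ for a momentum map $\mu$, then $J\adm=\adm$.
\end{prop}

\begin{proof}
Let $e\in\adm$. Along $M_0$ it is orthogonal to all $\psi(A)$ and $d\mu^A$, and hence so is $Je$. It remains to show that the integral curve of $\rho(Je)$ through any $x\in M_0$ stays in $M_0$ for small times. By Lemma~\ref{lem:slice} and Theorem~\ref{thm:normal}, we may assume that $G=H$, that $x=0\in V\times W$, and that \eqref{eq:model} holds.

Write $e=X+\xi$. Invariant vector fields are tangent to $V^H\times W^H$, and we work on this subspace. There $\hat A=0$ and $\mu_V=0$, so $M_0$ is given by $\IM\nu=0$. On this set, admissibility gives $X(\RE\nu^A)=2\ip{e}{\psi(A)}=0$. Hence $X$ is tangent to
$$V^H\times Z\subset M_0,\qquad Z=\{z\in W^H\mid\nu(z)=0\}.$$

We have $\rho(JX)=-jX_W$, where $X_W$ is the $W$-component of $X$ and $j$ is the complex structure of $W$. At regular points the tangent spaces of $Z$ are $j$-stable. By Lemma~\ref{lem:variety}, $\rho(JX)$ is tangent to $V^H\times Z$.

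Next, $\sigma^\sharp d\nu^A=0$ on $W^H$, so $Jd\nu^A=\im\,d\nu^A$ there. Thus
$$\rho(J\xi)\nu^A=-2\ip{\xi}{Jd\nu^A}=-2\im\ip{\xi}{d\nu^A}=0,$$
and $\rho(J\xi)$ is tangent to $V^H\times Z$ as well. So is the sum $\rho(Je)$, and $0\in V^H\times Z$.
\end{proof}

Together these results give the reduction theorem.

\begin{thm}\label{thm:main}
Let $G$ act properly on $M$, with moment $1$-form $\alpha$, preserving a $\Theta$-twisted generalized complex structure $J$. Let $M_0$ be any locally closed invariant subset.
\begin{enumerate}
\item The pieces partition $M_G=M_0/G$ into connected immersed manifolds, and the closure of each is a union of pieces.
\item $J$ descends to a generalized complex structure $J_S$ on a piece $S$ if and only if {\rm(L)} holds.
\item If $M_0$ is the zero set of a momentum map, then $J$ descends to every piece. Moreover, for $e\in\adm$ the section $Je$ is admissible, and $J_S\Pi(e)=\Pi(Je)$ on all pieces simultaneously.
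\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are Lemma~\ref{lem:pieces} and Proposition~\ref{prop:criterion}. For (3), take $\zeta=e$ and $\zeta'=Je$ in (L), using Lemma~\ref{lem:values} and Proposition~\ref{prop:JA}.
\end{proof}

\begin{rmk}
Let $\Theta=0$ and $\alpha=0$, and let $M_0$ be a submanifold on which $G$ acts freely. Every vector tangent to $M_0$ then extends to an invariant field tangent to $M_0$, so the pieces are the components of $M_G$. The bundle $B$ is that of \cite{SX}, and the hypothesis of \cite[Theorem 4.6]{SX} is the case $\zeta'=J\zeta$ of (L). Here it suffices, as in \cite{SX}, that the action be proper on $M_0$, because the proof of Proposition~\ref{prop:criterion} applies directly to $\St=M_0$.
\end{rmk}

Condition (L) is strictly weaker than that hypothesis, even for the trivial group.

\begin{example}
Take $M=\CC^3$ and $E=E_\sigma$ with $\sigma=z_1(\partial_1+z_1\partial_2)\wedge\partial_3$. Let $M_0$ be the first axis. Then $E\cap B_\CC=T^{0,1}M_0\oplus\ker\sigma^\sharp$. The kernel is spanned by $dz_2-z_1dz_1$ when $z_1\ne0$, and it contains all $(1,0)$-forms at the origin. In both cases it restricts onto $\CC\,dz_1$. So $J$ descends to the complex structure of $M_0$. However, the covector part of a continuous section of $B\cap JB=\RE(E\cap B_\CC)$ lies in $\RE(\CC\,dz_2)$ at the origin. No such section lifts a nonzero element of $T_0^*M_0$.
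\end{example}

\section{Description of $M_G$}

From now on the action is proper and $M_0=\mu^{-1}(0)$ for a momentum map $\mu$. A function on $M_G$ is \emph{smooth} if it comes from an invariant smooth function on $M$.

Let $h=(h_1,\dots,h_p)$ generate the invariant polynomials of a representation of a compact group. By Schwarz's theorem \cite{Schwarz}, every smooth invariant function is a smooth function of $h$, and $h$ embeds the quotient properly in $\RR^p$. Thus $M_G$ embeds locally in Euclidean spaces. A \emph{Whitney stratification} of $M_G$ is a locally finite partition into connected submanifolds satisfying Whitney's condition (b) in such embeddings. The condition does not depend on the embedding \cite[Section 1.4]{Pflaum}.

\begin{thm}\label{thm:local}
Let $x\in M_0$ and $H=G_x$.
\begin{enumerate}
\item A neighbourhood of $\pi(x)$ in $M_G$ is diffeomorphic to a neighbourhood of the origin in
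$$\{(v,z)\in V\times W\mid\mu_V(v)=\IM\nu(z)\}/H,$$
with $V,W,\sigma,\nu$ as in Theorem~\ref{thm:normal}. The diffeomorphism matches the pieces of the two neighbourhoods and, up to $B$-fields, their generalized complex structures.
\item $M_G$ has a canonical Whitney stratification refining its partition by orbit types.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By the slice theorem, $P_0/H$ is a neighbourhood of $\pi(x)$, with the same smooth functions. Lemma~\ref{lem:slice} shows that the pieces correspond. Along a piece, $\psi(A)-\im d\mu^A\in E$ implies that $e^{-b}i^!E$ contains the vertical vectors. Therefore
$$e^{-b}i^!E=\pi^!E_S .$$
This identity determines $E_S$. Its backward image on $\St\cap P$ is the corresponding identity for $J_P$, with the restriction of $b$. So the reduced structures agree. Now apply Theorem~\ref{thm:normal} to $P$.

(2) We use the canonical construction of Mather \cite{Mather}. Start with $Y_m=M_G$, where $m=\dim M$. Given the closed set $Y_k$, let $R_k$ be the set of points near which $Y_k$ is a $C^\infty$ submanifold of dimension $k$, has a single orbit type, and satisfies condition (b) with respect to all $R_l$, $l>k$. Put $Y_{k-1}=Y_k\setminus R_k$. This construction is local and uses only the smooth structure and the orbit types. So it suffices to show that $Y_{-1}=\emptyset$ in the model (1).

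The model is the image of a real analytic set under the proper polynomial map $h$. It is therefore subanalytic, and so are its finitely many orbit type sets. We use two facts.
\begin{itemize}
\item If $Y$ is subanalytic of dimension at most $k$, then $Y$ is a $C^\infty$ $k$-manifold exactly where it is an analytic one. The remaining points form a subanalytic set of dimension less than $k$ \cite{Tamm}.
\item For disjoint analytic submanifolds $R,R'$ that are subanalytic, the points of $R'$ at which (b) fails form a subanalytic set of dimension less than $\dim R'$ \cite{Verdier}.
\end{itemize}
By descending induction, $Y_k$ is subanalytic of dimension at most $k$. Hence $Y_{-1}$ is empty, and the components of the $R_k$ are the strata.
\end{proof}

We now give a condition under which the pieces themselves form a stratification:
\begin{equation}\label{eq:tame}
\text{for every }A\in\mfg,\quad d\mu^A\text{ vanishes wherever }\hat A\text{ does.}
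\end{equation}
The compact case of the next lemma is due to Nitta \cite{Nitta}; see also \cite{BL}. The normal form gives a short proof.

\begin{lem}\label{lem:tame}
Condition \eqref{eq:tame} holds if $\alpha=0$ or if $M$ is compact.
\end{lem}

\begin{proof}
If $\alpha=0$, then $d\mu^A=J\hat A$. If $M$ is compact, so is $G$, and the zero set of $\hat A$ is the fixed set $M^T$ of the torus $T=\overline{\exp(\RR A)}$. Apply Theorem~\ref{thm:normal} to $T$ at a point of $M^T$. Up to a constant, $\mu^A|_{M^T}$ is locally the imaginary part of a holomorphic function of $z$. By the maximum principle it is constant on each component of $M^T$. At $y\in M^T$, the covector $d\mu^A$ is $T$-fixed and annihilates $(T_yM)^T$. Hence it is zero.
\end{proof}

\begin{thm}\label{thm:strat}
Assume \eqref{eq:tame}; for instance, let $M$ be compact or let $\alpha=0$. Then the pieces of $M_G$ are the components of its orbit type sets, and they form a Whitney stratification by generalized complex manifolds. The local model of Theorem~\ref{thm:local} is
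$$\big(\mu_V^{-1}(0)\times W\big)/H ,$$
where the identity component of $H$ acts trivially on $W$. In particular, as a stratified space, $M_G$ is locally isomorphic to a linear symplectic quotient.
\end{thm}

\begin{proof}
Condition \eqref{eq:tame} passes to $P$. At the origin of the model it gives $d\nu^A(0)=0$. Since also $\sigma(0)=0$, the linear field $\hat A_W^{1,0}=\sigma^\sharp d\nu^A$ is $O(|z|^2)$, and so it vanishes. Thus $\mfh$ acts trivially on $W$. Applying \eqref{eq:tame} at the points $(0,z)$ now gives $d\nu=0$, that is, $\nu=0$. An invariant Hermitian metric on $W$ makes $U=V\oplus W$ a symplectic representation with momentum map $\mu_V$. The model is its symplectic quotient.

Write $U=U^H\oplus U'$ with $U'$ invariant. The map $\mu_V$ depends only on the second component. Embedding $U'/H$ by invariant polynomials identifies the model with $U^H\times Q$, where $Q$ is semialgebraic. The orbit type set of $\pi(x)$ becomes $U^H\times\{0\}$. The constant vector fields with values in $U^H$ are admissible, since $\alpha=0$ in the model. Hence each piece is open in its orbit type set. As the pieces are connected and partition this set, they are its components.

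Near $\pi(x)$, each of the other pieces is a union of sets $U^H\times Q_j$. Here the $Q_j$ are the components of the orbit type sets in a semialgebraic neighbourhood of $0\in Q$. They are semialgebraic submanifolds, and there are finitely many. So the partition is locally finite. Condition (b) holds for $(Q_j,\{0\})$ by the second fact quoted above, and it is preserved by the product with $U^H$. Thus (b) holds at $\pi(x)$, which was an arbitrary point. The generalized complex structures are those of Theorem~\ref{thm:main}.
\end{proof}

Condition \eqref{eq:tame} cannot be dropped.

\begin{example}\label{ex:cross}
Let the circle rotate $V=\RR^2$, with $\mu_V=|v|^2/2$, and act trivially on $W=\CC$. Take $\sigma=0$ and $\nu=z^2$, and define $\mu$ and $\alpha$ by \eqref{eq:model}. Then
$$M_G\cong\{z\in\CC\mid\IM z^2\ge0\}$$
is a union of two closed quadrants. The fixed points map onto the two coordinate axes, so this orbit type set is not a manifold. By invariance of domain, no point of the axes lies on a $2$-manifold contained in $M_G$. Hence $M_G$ has no locally finite partition into even-dimensional manifolds, let alone generalized complex ones. The pieces of Theorem~\ref{thm:main} are the two open quadrants and the individual points of the axes.
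\end{example}

\section{Generalized K\"ahler quotients}

A \emph{generalized K\"ahler structure} is given by two generalized complex structures $J_1,J_2$ that commute and make $\ip{J_1J_2\,\cdot}{\cdot}$ positive definite. A momentum map for $J_1$ is usually not one for $J_2$. We show that $J_2$ nevertheless satisfies (L) on every piece, using the metric complement familiar from the regular case \cite{BCG,LT}. The structures on the orbit type sets were considered in \cite{Goldberg}.

\begin{thm}
Let $G$ act properly on $M$, preserving a generalized K\"ahler structure $(J_1,J_2)$, and let $\mu$ be a momentum map for $J_1$. Then $(J_1,J_2)$ descends to a generalized K\"ahler structure on every piece of $\mu^{-1}(0)/G$.
\end{thm}

\begin{proof}
Put $\mathcal G=J_1J_2$ and fix a piece $S$. The bundle $C=B\cap\mathcal GB$ is the orthogonal complement of $B^\perp$ in $B$ for the definite metric $\ip{\mathcal G\cdot}{\cdot}$. So $C$ is smooth and invariant, and $\Pi$ maps each $C_x$ isomorphically onto $\TT_{\pi(x)}S$. Since $\Pi$ is invariant, $G_x$ acts trivially on $C_x$. Lemma~\ref{lem:values} then gives
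$$C_x=\adm_x\cap\mathcal G\adm_x .$$
By Proposition~\ref{prop:JA}, this space is stable under $J_1$. It is also stable under $\mathcal G$, and hence under $J_2=-J_1\mathcal G$. Sections of $C$ therefore verify (L) for both structures. The isometry $\Pi|_C$ intertwines $J_1,J_2$ with the reduced structures, so these commute and define a positive definite metric.
\end{proof}

Combining this with Theorem~\ref{thm:strat}, we obtain the following.

\begin{cor}
If in addition $M$ is compact or $\alpha=0$, then $\mu^{-1}(0)/G$ is a Whitney stratified space whose strata are generalized K\"ahler manifolds.
\end{cor}

\end{document}
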